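\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{W_{0}^{1,p}(\Omega,V,W)}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strict Hardy Inequalities on Domains]{A short proof of the strict
$L^p$-Hardy inequalities with respect to the distance to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Lam and Lu computed the remainder in the Hardy inequality whose weights
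are a $p$-Bessel pair evaluated at the distance to the boundary. They showed
that on a weakly mean convex domain it is positive for every nonzero function.
We give a short, self-contained proof of their theorem. The geometry is reduced
to two elementary lemmas, which need neither the cut locus, nor the formula for
the Laplacian of the distance in terms of principal curvatures, nor Motzkin's
theorem. The same proof excludes extremizers on every domain with superharmonic
distance function, however rough its boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Hardy inequality
\begin{equation}\label{eq:hardy}
  \int_{\Omega}|\nabla u|^{p}\,dx\geq\Big(\frac{p-1}{p}\Big)^{p}
  \int_{\Omega}\frac{|u|^{p}}{d^{p}}\,dx,\qquad u\in C_{0}^{\infty}(\Omega),
\end{equation}
its weighted versions, and the question of whether equality can occur in them.
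Throughout, $N\geq2$, $1<p<\infty$, $\Omega\subsetneq\R^{N}$ is a domain (a
nonempty connected open set), and functions are real valued. We write
$d=\dist(\cdot,\partial\Omega)$, and $\rho=\sup_{\Omega}d\in(0,\infty]$ is the
inradius. The domain is \emph{weakly mean convex} if its boundary is of class
$C^{2}$ and the mean curvature vector at each boundary point vanishes or points
into $\Omega$.

To describe the weights, let $R=\infty$ or $R>\rho$. Two positive $C^{1}$
functions $V,W$ on $(0,R)$ form a \emph{$p$-Bessel pair} if the equation
\begin{equation}\label{eq:bessel}
  \big(V|\varphi'|^{p-2}\varphi'\big)'+W\varphi^{p-1}=0
\end{equation}
has a positive $C^{1}$ solution $\varphi$ on $(0,R)$. The notion is due to
Ghoussoub and Moradifam \cite{GM} for $p=2$, and to Duy, Lam and Lu \cite{DLL}
in general. We fix such $V,W,\varphi$; inequality \eqref{eq:hardy} corresponds
to $V=1$ and $\varphi(r)=r^{(p-1)/p}$. Let $\X$ be the closure of
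$C_{0}^{\infty}(\Omega)$ in the norm
$(\int_{\Omega}(V(d)|\nabla u|^{p}+W(d)|u|^{p})\,dx)^{1/p}$. On this space we
consider the remainder
\[
  \delta(u)=\int_{\Omega}V(d)|\nabla u|^{p}\,dx-\int_{\Omega}W(d)|u|^{p}\,dx.
\]
It will be expressed by means of
\[
  C_{p}(\xi,\eta)=|\xi|^{p}-|\xi-\eta|^{p}-p|\xi-\eta|^{p-2}(\xi-\eta)\cdot\eta,
  \qquad
  h=V\Big|\frac{\varphi'}{\varphi}\Big|^{p-2}\frac{\varphi'}{\varphi},
\]
and the pairing with the distributional Laplacian of $d$,
\begin{equation}\label{eq:pairing}
  \gen{\Delta d,\psi}=-\int_{\Omega}\nabla d\cdot\nabla\psi\,dx.
\end{equation}
We use the notation \eqref{eq:pairing} for every
$\psi\in W^{1,1}_{\mathrm{loc}}(\Omega)$ for which the integrand is integrable.

Our purpose is to give a simpler proof of the following theorem of Flynn, Lam
and Lu \cite[Theorem 1]{FLL}. The formula for the remainder is that of
\cite[Theorem 3.5]{FLL}.

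\begin{theoremintro}[Theorems \ref{thm:identity} and \ref{thm:strict};
Corollary \ref{cor:closure}]\label{thm:main}
Suppose that $\Omega$ is weakly mean convex and that $\varphi$ is increasing.
Then every $u\in\X$ satisfies
\begin{equation}\label{eq:identity}
  \delta(u)=\int_{\Omega}V(d)\,C_{p}\Big(\nabla u,\varphi(d)\nabla
  \frac{u}{\varphi(d)}\Big)\,dx-\gen{\Delta d,h(d)|u|^{p}},
\end{equation}
where the integral is nonnegative and the pairing is nonpositive. Moreover,
$\delta(u)=0$ only for $u=0$. Thus
\[
  \int_{\Omega}W(d)|u|^{p}\,dx<\int_{\Omega}V(d)|\nabla u|^{p}\,dx,
  \qquad u\in\X\setminus\{0\}.
\]
\end{theoremintro}

As in \cite{FLL}, the identity holds for test functions on every domain and for
every $\varphi$. The other conclusions will be proved under the single
hypothesis
\begin{equation}\label{eq:H}
  \varphi'(d)\,\Delta d\leq0\quad\text{in }\Omega.\tag{H}
\end{equation}
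This is the hypothesis of \cite[Corollary 3.7]{FLL}, where extremizers are
excluded under the further assumption that $\partial\Omega$ is $C^{2}$. We do
not need that assumption. The same corollary also excludes extremizers when
$\nabla u$ is replaced by $\nabla d\cdot\nabla u$. That assertion is not part
of Theorem \ref{thm:main}, and Remark \ref{rem:slab} gives a counterexample to
it. The mean distance and Sobolev inequalities of \cite{FLL} are not discussed
here.

\medskip

Let us compare our argument with earlier work. The identity \eqref{eq:identity}
is a short computation, and the difficulty of Theorem \ref{thm:main} lies in
two geometric steps. The first is the sign of the pairing, which \cite{FLL}
takes from the following result of Lewis, Li and Li
\cite[Theorems 1.6 and 1.7]{LLL}.

\begin{theoremalph}\label{thm:LLL}
A domain with $C^{2}$ boundary is weakly mean convex if and only if
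$\Delta d\leq0$ in the sense of distributions.
\end{theoremalph}

Lewis, Li and Li used it to obtain \eqref{eq:hardy} and its strictness
\cite[Theorem 1.2]{LLL}. Their proof of Theorem \ref{thm:LLL} rests on the
Lipschitz continuity of the distance to the cut locus \cite{IT,LN}, and so does
the shorter proof of Giga and Pisante \cite{GP} for $C^{2,1}$ domains.
Psaradakis \cite{P}, who traces the statement to Gromov, uses instead the
semiconcavity of $d$, the formula for its Hessian off the cut locus, and the
theorem that the cut locus of a $C^{2}$ domain is a null set. Riemannian
inequalities of the same kind are proved in the viscosity sense, for example in
\cite{NZ,CM}.

The second step is to show that $\varphi(d)$, the only candidate, is not an
extremizer. In \cite{FLL} this is done by identifying the domain. The proof
combines Motzkin's characterization of convex sets, the formula
$\Delta d=\sum_{j}k_{j}/(1+dk_{j})$ off the cut locus, and an induction on the
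principal curvatures $k_{j}$ which shows that the boundary is flat.

We use none of these results. Each step is replaced by one lemma.
\begin{enumerate}[(i)]
  \item The distance to a graph $z_{N}=g(z')$ is at most the \emph{vertical}
  distance $z_{N}-g(z')$, whose Laplacian is simply $-\Delta g$. Second
  difference quotients turn this remark directly into the distributional
  inequality $\Delta d\leq0$ (Lemma \ref{lem:super}). It makes no difference
  whether a point has one nearest boundary point or several.
  \item If $d$ is harmonic in a single layer $\{|d-t|<r\}$, then it is locally
  affine there, and so the layer has infinite volume (Lemma \ref{lem:layer}).
  No information about the shape of $\partial\Omega$ is needed.
\end{enumerate}

The devices behind these lemmas are classical. Upper barriers for distance
functions go back to Calabi \cite{C}, and the bound \eqref{eq:semi} below is
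the usual semiconcavity estimate (compare \cite[Lemma 3.3]{P}). It is well
known that harmonic solutions of the eikonal equation are affine; see, for
instance, \cite{T}. Barriers followed by Bochner's formula also make up the
proof of the splitting theorem by Eschenburg and Heintze \cite{EH}. Finally, we
claim no novelty for the computation that gives \eqref{eq:identity}. It is the
one in \cite{FLL}, a case of Picone's identity \cite{AH}, and we write it in
the Riccati form used in \cite{KKPZ}. See \cite{HY} for the general use of such
identities to single out the possible extremizers.

Section \ref{sec:prelim} fixes notation for the weights and proves the two
lemmas. Subsection \ref{sec:identities} contains the identities, and Subsection
\ref{sec:extremizers} excludes extremizers and completes the proof of Theorem
\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Apart from the basic calculus of Sobolev functions, we use three textbook
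facts. The function $d$ is $1$-Lipschitz with $|\nabla d|=1$ almost everywhere
in $\Omega$. A nonnegative distribution is a Radon measure. A continuous
function that is harmonic in the sense of distributions is smooth (Weyl's
lemma).

\subsection{$p$-Bessel Pairs}

We read $|\xi|^{p-2}\xi$ as $0$ when $\xi=0$. Put
\[
  F=V|\varphi'|^{p-2}\varphi',\qquad a=\varphi'/\varphi,
  \qquad\text{so that}\qquad h=F/\varphi^{p-1}=V|a|^{p-2}a.
\]
By \eqref{eq:bessel}, the functions $F$ and $h$ are $C^{1}$ on $(0,R)$, and
\begin{equation}\label{eq:riccati}
  F'=-W\varphi^{p-1}<0,\qquad h'=-W-(p-1)V|a|^{p}.
\end{equation}
For vectors or scalars $\xi,\zeta$, the quantity
\begin{equation}\label{eq:Cp}
  C_{p}(\xi,\xi-\zeta)=|\xi|^{p}
  -\big(p|\zeta|^{p-2}\zeta\cdot\xi-(p-1)|\zeta|^{p}\big)
\end{equation}
is the height at $\xi$ of the strictly convex function $|\cdot|^{p}$ above its
tangent plane at $\zeta$. Hence $C_{p}\geq0$, and $C_{p}$ vanishes only when
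its second argument does.

The weights $V(d)$ and $W(d)$ are positive and continuous in $\Omega$.
Therefore $\X$ embeds continuously in $W^{1,p}_{\mathrm{loc}}(\Omega)$ and, by
mollification, contains all Lipschitz functions with compact support in
$\Omega$.

\subsection{Geometric Preliminaries}

\begin{lemma}\label{lem:super}
On every domain, $\Delta d\leq N/d$ in the sense of distributions. If $\Omega$
is weakly mean convex, then $\Delta d\leq0$.
\end{lemma}

\begin{proof}
For $s>0$ let
\[
  \Delta_{s}f(x)=\frac{1}{s^{2}}\sum_{i=1}^{N}
  \big(f(x+se_{i})+f(x-se_{i})-2f(x)\big).
\]
For $0\leq\eta\in C_{0}^{\infty}(\Omega)$, Taylor's formula and a change of
variables give
\begin{equation}\label{eq:discrete}
  \gen{\Delta d,\eta}=\lim_{s\to0}\int d\,\Delta_{s}\eta\,dx
  =\lim_{s\to0}\int\eta\,\Delta_{s}d\,dx.
\end{equation}
Fix $x\in\Omega$, put $t=d(x)$, and let $y$ be any boundary point with
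$|x-y|=t$. For all $z$ we have $d(z)\leq|z-y|\leq(|z-y|^{2}+t^{2})/(2t)$, with
equality at $z=x$. Hence
\begin{equation}\label{eq:semi}
  \Delta_{s}d(x)\leq N/d(x)\qquad\text{for all }s>0,
\end{equation}
and the first claim follows from \eqref{eq:discrete}.

Now let $\Omega$ be weakly mean convex. Take orthonormal coordinates
$z=(z',z_{N})$ in which $y=0$ and $x=(0,t)$. The ball $B(x,t)\subset\Omega$
touches $\partial\Omega$ at $y$. So, near $y$, the domain is the region above a
$C^{2}$ graph $z_{N}=g(z')$ with $g(0)=0$ and $\nabla g(0)=0$, and weak mean
convexity says that $\Delta g(0)\geq0$. For $z$ near $x$ the point $(z',g(z'))$
lies on $\partial\Omega$, whence
\[
  d(z)\leq b(z):=z_{N}-g(z'),\qquad d(x)=b(x).
\]
Since $b$ is $C^{2}$ and the Laplacian is invariant under rigid motions,
\[
  \limsup_{s\to0}\Delta_{s}d(x)\leq\lim_{s\to0}\Delta_{s}b(x)
  =\Delta b(x)=-\Delta g(0)\leq0.
\]
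Thus the positive part of $\Delta_{s}d$ tends to $0$ at every point of
$\Omega$. By \eqref{eq:semi} it is uniformly bounded on the support of $\eta$.
Dominated convergence and \eqref{eq:discrete} give $\gen{\Delta d,\eta}\leq0$.
\end{proof}

The first claim serves only to give \eqref{eq:H} a meaning on an arbitrary
domain. It shows that $\Delta d$ is locally a finite signed measure, and then
\eqref{eq:H} says that this measure is nonpositive where $\varphi'(d)>0$ and
nonnegative where $\varphi'(d)<0$. If $\psi$ is Lipschitz with compact support
in $\Omega$, mollification shows that \eqref{eq:pairing} is the integral of
$\psi$ against this measure. As $h$ has the sign of $\varphi'$, hypothesis
\eqref{eq:H} implies
\begin{equation}\label{eq:sign}
  \gen{\Delta d,h(d)|u|^{p}}\leq0,\qquad u\in C_{0}^{\infty}(\Omega).
\end{equation}

\begin{lemma}\label{lem:layer}
Let $\Omega$ be any domain and let $0<r<t<\rho$. If $\Delta d=0$ in the sense
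of distributions in the layer $U=\{x\in\Omega:|d(x)-t|<r\}$, then $U$ has
infinite volume.
\end{lemma}

\begin{proof}
By Weyl's lemma $d$ is smooth in $U$. So $|\nabla d|=1$ everywhere in $U$, and
there
\[
  0=\tfrac12\Delta|\nabla d|^{2}=|D^{2}d|^{2}+\nabla d\cdot\nabla\Delta d
  =|D^{2}d|^{2}.
\]
If $x\in\Omega$ and $d(x)=t$, then $B(x,r)\subset U$, and so $d$ is affine on
$B(x,r)$. Such a point $x$ exists because $0<t<\rho$. Since $N\geq2$, there is
a vector $\tau\perp\nabla d(x)$ of length $r/2$. At $x+\tau$ the function $d$
has the same value and the same gradient as at $x$, and by induction this holds
at $x+k\tau$ for every $k\geq1$. Hence $U$ contains all the balls
$B(x+k\tau,r)$.
\end{proof}

\section{Main Results and Proofs}

\subsection{Hardy Identities and Inequalities}\label{sec:identities}

We start with test functions. Write $\partial_{d}=\nabla d\cdot\nabla$.

\begin{theorem}\label{thm:identity}
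On every domain, \eqref{eq:identity} holds for all
$u\in C_{0}^{\infty}(\Omega)$. It remains true if $\nabla$ is replaced by
$\partial_{d}$ in $\delta(u)$ and in both arguments of $C_{p}$.
\end{theorem}

\begin{proof}
For any $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ put $Z=a(d)\,u\,\nabla d$, so
that $\varphi(d)\nabla(u/\varphi(d))=\nabla u-Z$. The product rule,
\eqref{eq:riccati} and $|\nabla d|=1$ give, almost everywhere,
\begin{equation}\label{eq:pointwise}
  \nabla d\cdot\nabla\big(h(d)|u|^{p}\big)
  =V(d)\Big[p|Z|^{p-2}Z\cdot\nabla u-(p-1)|Z|^{p}\Big]-W(d)|u|^{p}.
\end{equation}
By \eqref{eq:Cp}, the bracket is equal to each of
\[
  |\nabla u|^{p}-C_{p}(\nabla u,\nabla u-Z)\qquad\text{and}\qquad
  |\partial_{d}u|^{p}-C_{p}\big(\partial_{d}u,\partial_{d}u-a(d)u\big).
\]
For $u\in C_{0}^{\infty}(\Omega)$, integrating \eqref{eq:pointwise} over
$\Omega$ gives the two identities.
\end{proof}

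An extremizer need not be a test function, so we pass to the closure.

\begin{corollary}\label{cor:closure}
Assume \eqref{eq:H}. Then both identities of Theorem \ref{thm:identity}, and
inequality \eqref{eq:sign}, hold for all $u\in\X$, with absolutely convergent
integrals. In particular,
\begin{equation}\label{eq:chain}
  \int_{\Omega}W(d)|u|^{p}\,dx\leq\int_{\Omega}V(d)|\partial_{d}u|^{p}\,dx
  \leq\int_{\Omega}V(d)|\nabla u|^{p}\,dx.
\end{equation}
\end{corollary}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^{p}(\Omega,V(d)\,dx)$. For a test function
the integral of \eqref{eq:pointwise} is nonnegative, by \eqref{eq:sign}.
H\"older's inequality then gives $(p-1)\|Z\|^{p}\leq p\|Z\|^{p-1}\|\nabla u\|$,
that is,
\[
  \|Z\|\leq\frac{p}{p-1}\|\nabla u\|.
\]
Now let test functions $u_{n}$ converge to $u$ in $\X$. Since $Z$ is linear in
$u$, the corresponding fields $Z_{n}$ form a Cauchy sequence for $\|\cdot\|$.
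Their limit is $Z$, because $u_{n}\to u$ in $L^{p}_{\mathrm{loc}}$. So each
term on the right of \eqref{eq:pointwise} converges in $L^{1}(\Omega)$. It
follows that \eqref{eq:pointwise}, written for $u$, is integrable and has
nonnegative integral. This is \eqref{eq:sign}, and the identities follow by
integration as before. The second identity and $C_{p}\geq0$ yield
\eqref{eq:chain}.
\end{proof}

\subsection{Nonexistence of Extremizers}\label{sec:extremizers}

\begin{theorem}\label{thm:strict}
Let $\Omega\subsetneq\R^{N}$, $N\geq2$, be any domain on which \eqref{eq:H}
holds. Then $\delta(u)>0$ for every nonzero $u\in\X$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:closure}, $\delta\geq0$ on $\X$. Suppose that
$\delta(u)=0$ and $u\neq0$. Then the $C_{p}$ term in \eqref{eq:identity}
vanishes, so $\nabla(u/\varphi(d))=0$ almost everywhere. Since $\Omega$ is
connected, we may multiply $u$ by a constant and assume that $u=\varphi(d)$.

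Let $\eta$ be Lipschitz with compact support in $\Omega$. The function
$s\mapsto\delta(u+s\eta)$ has a minimum at $s=0$. We differentiate under the
integral sign and use $V(d)|\nabla u|^{p-2}\nabla u=F(d)\nabla d$ and
$-W(d)u^{p-1}=F'(d)$ to find
\[
  0=\int_{\Omega}\big(F(d)\nabla d\cdot\nabla\eta+F'(d)\eta\big)\,dx
  =\int_{\Omega}\nabla d\cdot\nabla\big(F(d)\eta\big)\,dx.
\]
By \eqref{eq:riccati}, $F$ has at most one zero. Choose an interval
$I=[t-r,t+r]\subset(0,\rho)$, with $r>0$, on which $F$ does not vanish, and let
$U=\{x\in\Omega:|d(x)-t|<r\}$. Taking $\eta=\psi/F(d)$ with
$\psi\in C_{0}^{\infty}(U)$ shows that $\Delta d=0$ in $U$. By Lemma
\ref{lem:layer},
\[
  \int_{\Omega}W(d)|u|^{p}\,dx\geq|U|\,\min_{I}\,(W\varphi^{p})=\infty,
\]
which contradicts $u\in\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\varphi'\geq0$ by assumption and $\Delta d\leq0$ by Lemma
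\ref{lem:super}. So \eqref{eq:H} holds, and Corollary \ref{cor:closure} and
Theorem \ref{thm:strict} apply.
\end{proof}

As an application, the inequality of Avkhadiev and Wirths \cite{AW} is strict
on every convex domain of finite inradius. In \cite{FLL} this is stated for
convex domains of class $C^{2}$. Let $J_{0}$ be the Bessel function of order
zero, $z_{0}=2.404\ldots$ its first positive zero, and
$\lambda_{0}=0.940\ldots$ the first positive zero of $J_{0}(r)+2rJ_{0}'(r)$.

\begin{corollary}
Let $\Omega\subsetneq\R^{N}$, $N\geq2$, be convex or weakly mean convex, with
$\rho<\infty$. Then every nonzero $u\in H_{0}^{1}(\Omega)$ satisfies
\[
  \int_{\Omega}|\nabla u|^{2}\,dx>\frac14\int_{\Omega}\frac{u^{2}}{d^{2}}\,dx
  +\frac{\lambda_{0}^{2}}{\rho^{2}}\int_{\Omega}u^{2}\,dx.
\]
\end{corollary}

\begin{proof}
On a convex domain $d$ is concave, so $\Delta d\leq0$ in both cases. Take
$p=2$, $R=z_{0}\rho/\lambda_{0}$, $V=1$,
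$W(r)=1/(4r^{2})+\lambda_{0}^{2}/\rho^{2}$ and
$\varphi(r)=\sqrt{r}\,J_{0}(\lambda_{0}r/\rho)$. Bessel's equation gives
\eqref{eq:bessel}, and $\varphi'\geq0$ on $(0,\rho]$ by the definition of
$\lambda_{0}$. Thus \eqref{eq:H} holds. By \eqref{eq:chain} and
$W\geq\lambda_{0}^{2}/\rho^{2}$, we have
$W_{0}^{1,2}(\Omega,V,W)=H_{0}^{1}(\Omega)$. Now apply Theorem
\ref{thm:strict}.
\end{proof}

\begin{remark}\label{rem:slab}
The first inequality in \eqref{eq:chain} can be an equality for a nonzero $u$,
contrary to the directional part of \cite[Corollary 3.7]{FLL}. Let
$\Omega=\R^{N-1}\times(0,\pi)$, $p=2$, $V=W=1$, $R=\pi$ and
$\varphi(r)=\sin r$. The measure $\Delta d$ is carried by the hyperplane
$x_{N}=\pi/2$, on which $\varphi'(d)=0$, so \eqref{eq:H} holds. For any nonzero
$f\in C_{0}^{\infty}(\R^{N-1})$, the function $u=f(x')\sin x_{N}$ belongs to
$H_{0}^{1}(\Omega)$ and
\[
  \int_{\Omega}|\partial_{d}u|^{2}\,dx
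  =\frac{\pi}{2}\int_{\R^{N-1}}f^{2}\,dx'=\int_{\Omega}u^{2}\,dx.
\]
The same weights on $\Omega=(0,\pi)$, with $u=\sin x$, show that Theorem
\ref{thm:strict} fails for $N=1$.
\end{remark}

\end{document}
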